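\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\1{{\bf 1}}
\def\h{\mathfrak{h}}
\def\la{\lambda}
\def\al{\alpha}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\<{\langle}
\def\>{\rangle}
\def\Ad{{\rm Ad}\,}
\def\im{{\rm Im}\,}
\def\pf{\noindent {\bf Proof: \,}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large {\bf A characterization of the orbifolds $M(1)^{\Gamma}$\\ of Heisenberg vertex operator algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The fixed point subalgebras of finite groups are characterized among all unitary subalgebras of a Heisenberg vertex operator algebra of arbitrary rank. The criterion is a rank condition on leading terms, and nothing is assumed about the index or the modules of the subalgebra. It follows that if a finite orthogonal group $\Gamma$ contains no reflection, then arbitrary invariant lifts of its basic invariants generate $M(1)^{\Gamma}$ as a unitary subalgebra.

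2020MSC: 17B69, 81T05, 81T40
\end{abstract}

\section{Introduction}

To describe the subtheories of a free field is a basic problem in the theory of vertex operator algebras and in algebraic quantum field theory. In four dimensions the answer is given by gauge groups and tensor factors \cite{CC}. For the Heisenberg vertex operator algebra $M(1)$ of rank one, the only subalgebras containing the conformal vector are $M(1)$, $M(1)^+$ and $L(1,0)$ \cite{DG}. The corresponding subnets were classified in \cite{C1}. These results were extended to rank one lattice theories in \cite{CGH} and \cite{CGG}, and were interpreted as generalized symmetries in \cite{GR}. They rest on the representation theory of the Virasoro algebra at central charge 1, and we know of no analogue in rank $d\geq 2$. The structure theory of subnets in \cite{BDG} assumes that the inclusion is discrete, which cannot be read off from a set of generators.

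In higher rank, as in rank one, not every subalgebra is an orbifold. The Virasoro algebra of central charge $d$ is an exception, and so are the simply laced $\mathcal W$-algebras of central charge $d$ \cite{BBSS}. This paper decides, in every rank, which unitary subalgebras are orbifolds by finite groups. A vector of $M(1)$ is a polynomial in the currents and their derivatives, and we call its part of highest degree its symbol. Symbols are functions on the space of jets of curves in the underlying Euclidean space $\h$. We prove that a unitary subalgebra $U$ equals $M(1)^\Gamma$ for a finite group $\Gamma\subset O(\h)$ if and only if its symbols give local coordinates at two jets, $(\la,0,0,\ldots)$ and $(0,\la,0,\ldots)$, for some $\la\in\h$ (Theorem \ref{main}). One consequence is a purity theorem: if the symbols without derivatives have rank $d$ outside a subset of $\h$ of codimension two, then $U$ is an orbifold. Another is that, for a finite group $\Gamma$ without reflections, any invariant vectors whose symbols generate $\C[\h]^\Gamma$ generate $M(1)^\Gamma$ as a unitary subalgebra, whatever their lower terms are. This is parallel to the theorem of Levasseur and Stafford on invariant differential operators \cite{LS}.

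The proof has three steps, all carried out in the conformal net of $M(1)$. First, near a coherent state of large amplitude the currents can be approximated by fields from $U$. We use this to raise the amplitude to infinity while keeping a fixed overlap with the subspace generated by $U$, and we obtain an inequality between two states on the real line. Second, locality and the Paley--Wiener theorem turn this inequality into finiteness of the index. Third, we let the momentum of a Fock module tend to zero and find that a subnet of finite index has symmetric braiding. The Doplicher--Roberts theorem then supplies the group.

We do not classify the subalgebras which fail the criterion. Besides the exceptions above they include $M(1)^G$ for compact groups $G$ of positive dimension, and we leave open whether tensor products and orbifolds of these examples exhaust them. Unitarity is used throughout.

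Several tools come from earlier work. The filtration by degree is the one used for Heisenberg orbifolds in \cite{L}. The translation invariant states of Section 3 appear in \cite{BS} and \cite{T}. The central operators of Section 5 are those of \cite{FRS}. Doplicher--Roberts duality was applied to classification at central charge 1 in \cite{C2} and \cite{X}.

Section 2 defines symbols and collects the facts on conformal nets that we need. Section 3 treats coherent states, and Section 4 proves that the index is finite. In Section 5 we determine the subalgebras of finite index and give the main theorem with its corollaries.

\section{Preliminaries}

Let $\h$ be a real Euclidean space with orthonormal basis $h_1,\ldots,h_d$, and let $M(1)=\C[h_i(-n)\,|\,1\leq i\leq d,\ n\geq 1]$ be the associated Heisenberg vertex operator algebra. It is unitary with $h_i(n)^*=h_i(-n)$, and its group of unitary automorphisms is $O(\h)$. A vertex subalgebra is called {\em unitary} if it is stable under $L(1)$ and the PCT operator \cite{CKLW}. Such a subalgebra is graded by weight. We fix one and denote it by $U$. Scalar products are linear in the second variable.

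Put $y_{i,n}=(\sqrt{-1})^{n}\,n!\,h_i(-n-1)$ for $n\geq 0$, so that $M(1)=\C[y_{i,n}]$. The operator $\partial=\sqrt{-1}L(-1)$ is the derivation with $\partial y_{i,n}=y_{i,n+1}$. The {\em degree} of a vector is its degree as a polynomial. The {\em symbol} of a nonzero vector of homogeneous weight is its part of highest degree. If $u,u'$ have symbols $\sigma,\sigma'$, then $u_{-1}u'$ has symbol $\sigma\sigma'$ by Wick's theorem, and $\partial u$ has symbol $\partial\sigma$ unless $\sigma$ is constant.

A {\em jet} is a sequence $p=(p_0,p_1,\ldots)$ in $\h$. We evaluate polynomials at $p$ by setting $y_{i,n}=(h_i,p_n)$. The jet of a smooth curve $f:\R\to\h$ at $x$ is $(f(x),f'(x),\ldots)$. We call $p$ {\em regular} (for $U$) if the following holds for some $N\geq0$: there are vectors in $U$ whose symbols involve only the $y_{i,n}$ with $n\leq N$ and whose differentials at $p$ span all the $dy_{i,n}$ with $n\leq N$. This is an open condition on $(p_0,\ldots,p_N)$. A curve is {\em regular} if all its jets are. A point $\la\in\h$ is {\em regular} if the condition holds with $N=0$ and $p_0=\la$.

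\begin{lem}\label{reg}
(1) If $f(x)$ is a regular curve, then so is $af(a'x)$ for nonzero real $a,a'$.

(2) The jet $(\la,0,0,\ldots)$ is regular if and only if the point $\la$ is regular. In this case every jet whose first entry is a nonzero multiple of $\la$ is regular.
\end{lem}
\pf A symbol is homogeneous both in degree and in weight. This gives (1) and the last assertion of (2). It also shows that a symbol either involves only the $y_{i,0}$ or vanishes at all jets $(\mu,0,0,\ldots)$. Restricting differentials to these jets gives the first assertion of (2). \qed

\vskip 0.3cm
We now recall the conformal net $\A$ of $M(1)$; see \cite{CKLW}. It acts on the completion $\H$ of $M(1)$, with vacuum $\Omega=\1$. We identify $\R$ with the circle minus a point by the Cayley transform. Let $J_i(x)$ be the Hermitian currents, normalized by
$$[J_i(x),J_j(x')]=2\pi\sqrt{-1}\,\delta_{ij}\,\delta'(x-x').$$
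For a smooth $\h$-valued function $G$ put $J(G)=\sum_i\int G_i(x)J_i(x)dx$ and $W(G)=\exp(\sqrt{-1}J(G))$. Then $\A(I)$ is generated by the $W(G)$ with ${\rm supp}\,G\subset I$. It satisfies Haag duality $\A(I)'=\A(I')$, where $I'$ is the complementary interval, and $\Omega$ is cyclic and separating for it.

For $v\in M(1)$ let $v(x)$ be the normally ordered field obtained by substituting $\partial_x^nJ_i(x)$ for $y_{i,n}$, and let $v(g)=\int g(x)v(x)dx$ for $g\in C_c^\infty(\R)$. These operators, their formal adjoints $v(g)^\dagger$ and the $W(G)$ preserve the space $\mathcal D$ of smooth vectors for $L(0)$. If $v$ has weight $n$, then $v(x)$ has dimension $n$ under dilations. The vectors $v(g)\Omega$ span a dense subspace of $\H$.

The subalgebra $U$ determines a M\"obius covariant subnet $\B\subset\A$, generated by its smeared vertex operators. The closure of $\B(I)\Omega$ is the closure of $U$, and we write $e$ for the projection onto it. By Takesaki's theorem there are normal conditional expectations $E:\A(I)\to\B(I)$ with $eae=E(a)e$. They are compatible with inclusions of intervals and with the M\"obius group. For $u\in U$, the operator $u(g)$ is a finite sum of smeared vertex operators of the vectors $L(1)^ku\in U$. Hence, if ${\rm supp}\,g\subset I$,
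\begin{equation}\label{aff}
\<u(g)^\dagger\xi,T\xi'\>=\<T^*\xi,u(g)\xi'\>\qquad (T\in\B(I)',\ \xi,\xi'\in\mathcal D).
\end{equation}
Taking for $T$ the projection onto $\overline{\B(I)\xi'}$, we see that $u(g)\xi'\in\overline{\B(I)\xi'}$.

A {\em profile} is a function $F\in C_c^\infty(\R,\h)$ with $\int F=0$. Let $W_F=W(G)$, where $G$ has compact support and $G'=-F/2\pi$, and let $\Psi_F=W_F\Omega$. Then
\begin{equation}\label{shift}
W_F^*J_i(x)W_F=J_i(x)+F_i(x),
\end{equation}
and the same substitution may be made inside normally ordered products. A dilation takes $\Psi_F$ to the vector with profile $rF(rx)$, for the appropriate $r>0$.

The following results are needed in Sections 4 and 5.

\begin{theorem}\label{fock}
For $\mu\in\h$, the Fock module $M(1,\mu)$, realized on $\H$, integrates to a representation $\pi_\mu$ of $\A$. It is M\"obius covariant with generators $L(0)+(\mu,\mu)/2$ and $L(\pm1)+\mu(\pm1)$. For each interval $I$ there is a smooth real function $g_I$ such that $\pi_{\mu,I}=\Ad W(g_I\mu)$ for all $\mu$. The $\pi_\mu$ are pairwise inequivalent, they exhaust the irreducible representations with positive energy, and $\pi_\mu\pi_{\mu'}\cong\pi_{\mu+\mu'}$.
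\end{theorem}

This is due to \cite{BMT} in rank one; for general rank see \cite[Section 2.3.2]{AGT} and \cite[Section 5.2]{G}.

\begin{theorem}\label{nets}
(1) If there is $\varepsilon>0$ with $E(a)\geq\varepsilon a$ for all positive $a\in\A(I)$, then the index $[\A(I):\B(I)]$ is finite \cite{PP}, \cite{P}. In this case the representation $\theta$ of $\B$ on $\H$ is self-conjugate and has finite statistical dimension, and the extension $\B\subset\A$ is determined up to isomorphism by an irreducible commutative Q-system on $\theta$ \cite{LR}.

(2) Let $\mathcal C$ be a full subcategory of covariant localized endomorphisms of $\B$ of finite dimension, closed under products, sums, subobjects and conjugates. Suppose that its braiding is symmetric and its statistics phases are 1. Then there are a local M\"obius covariant net $\F$ and a compact group $G$ of automorphisms of $\F$ such that $\B=\F^G$ and $\mathcal C\simeq{\rm Rep}\,G$ as symmetric tensor categories. For a closed subgroup $K$ of finite index, the Q-system of $\B\subset\F^K$ corresponds to the algebra $C(G/K)$. The irreducible representations of $\F^K$ on the vacuum space of $\F$ are indexed by those of $K$ and have the same fusion rules. (See \cite{DR}, \cite[Proposition 3.8]{M}, \cite[Section 3]{C2}.)

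(3) If a one-parameter unitary group with positive generator normalizes a von Neumann algebra, then it acts on it by inner automorphisms \cite{B}.
\end{theorem}

\section{Coherent states of large amplitude}

In this section and the next we assume:

\vskip 0.2cm
($*$) There are $\la\in\h$ and a regular curve $c:\R\to\h$ which equals $\la$ near $-\infty$ and $-\la$ near $+\infty$.

\vskip 0.2cm
\noindent
By Lemma \ref{reg}, $\la$ is then a regular point. We first construct a family of regular curves of constant integral, whose last member contains an amplified copy of the first.

\begin{lem}\label{family}
There is a smooth family of regular curves $f_R$, $1\leq R\leq 4$, with the following properties.

(1) All $f_R$ equal $\la$ on a fixed neighborhood of $\pm2$, and $\int_{-2}^2f_R$ does not depend on $R$.

(2) $f_1(x)=\la$ for $|x|\geq1$, and $f_4(x)=4f_1(2x)$ for $|x|\leq 1$.
\end{lem}
\pf After rescaling and translating, $c=\la$ on $(-\infty,-1]$ and $c=-\la$ on $[-\frac12,\infty)$. Put $b(x)=c(x)$ for $x\leq0$ and $b(x)=-c(x-\frac32)$ for $x\geq 0$. This is a regular curve, equal to $-\la$ on $[-\frac12,\frac12]$ and to $\la$ for $|x|\geq1$. Its integrals over the two remaining intervals cancel, so $\int(\la-b)=3\la$. Choose a smooth $\chi\geq0$ supported in $(-\frac12,\frac12)$ with $\int\chi=1$. For $m\geq3$ set $b_m=b-(m-3)\chi\la$. Then $\int(\la-b_m)=m\la$.

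Choose a smooth $\kappa\geq0$ supported in $(-2,2)$ with $\kappa=1$ on $[-1,1]$, and let $k=\int\kappa\geq2$. Define
$$m(R)=\frac{k(R+2)}{\sqrt R}>3,\qquad f_R(x)=\big(1+(R-1)\kappa(x)\big)\,b_{m(R)}(\sqrt R\,x).$$
Near any point, $f_R$ is either a nowhere vanishing function times $\la$ or equal to $Rb(\sqrt Rx)$. So it is regular by Lemma \ref{reg}. Moreover
$$\int_{-2}^2f_R=\big(4+(R-1)k-\sqrt R\,m(R)\big)\la=(4-3k)\la .$$
Finally $m(1)=m(4)$, which gives (2). \qed

\vskip 0.3cm
Set $G_R(x)=-\frac1{2\pi}\int_{-2}^x\partial_Rf_R$. By Lemma \ref{family}(1), these functions are supported in a compact subset of $I_0=(-2,2)$.

\begin{lem}\label{approx}
There is a constant $C$ with the following property. For $t\geq1$ and $1\leq R\leq4$ there is a finite sum $X$ of operators $u(g)$, with $u\in U$ and ${\rm supp}\,g\subset I_0$, such that
$$\|(J(G_R)-X)\Psi_F\|\leq Ct^{-2},\qquad \|(J(G_R)-X^\dagger)\Psi_F\|\leq Ct^{-2}$$
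for every profile $F$ which equals $tf_R$ on $I_0$.
\end{lem}
\pf Let $\mathcal S$ be the ring of smooth functions of $(R,x)\in[1,4]\times[-2,2]$, and let $\mathcal P=\mathcal S[y_{i,n}]$. For the moment $t$ is an indeterminate, and $O(t^{-j})$ denotes an element of $t^{-j}\mathcal P[t^{-1}]$. Let $p=p(R,x)$ be the jet of $f_R$ at $x$. For $u\in U$ of homogeneous weight, with degree $m$ and symbol $\sigma$, put $\hat u=t^{-m}u(tp+y)$. Let $\mathcal X$ be the $\mathcal S[t,t^{-1}]$-span of all $\hat u$. It contains $\mathcal S[t,t^{-1}]$, since $\1\in U$. By Taylor's formula,
\begin{equation}\label{taylor}
\hat u=\sigma(p)+t^{-1}\big(d\sigma_p(y)+s\big)+t^{-2}Q+O(t^{-3}),
\end{equation}
where $s\in\mathcal S$ and $Q\in\mathcal P$ has degree at most 2.

By regularity and a partition of unity, each $y_{i,0}$ is an $\mathcal S$-linear combination of forms $d\sigma_p(y)$. The derivation $\partial_x+\partial$ of $\mathcal P$ takes $d\sigma_p(y)$ to $d(\partial\sigma)_p(y)$, so the same is true of every $y_{i,n}$. Thus (\ref{taylor}) shows that for each $P\in\mathcal P$ of degree at most 1, $\mathcal X$ contains an element
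\begin{equation}\label{lin}
P+t^{-1}Q+O(t^{-2}),\qquad \deg Q\leq2 .
\end{equation}

Next let $u,u'\in U$ have symbols $\sigma,\sigma'$, and let $w=u_{-1}u'$. As $w$ has symbol $\sigma\sigma'$,
$$\hat w-\sigma'(p)\hat u-\sigma(p)\hat u'=s_0+t^{-1}s_1+t^{-2}\big(d\sigma_p(y)\,d\sigma'_p(y)+P\big)+O(t^{-3})$$
with $s_0,s_1\in\mathcal S$ and $\deg P\leq1$. Together with (\ref{lin}), this shows that $\mathcal X$ contains an element $Q+O(t^{-1})$ for every $Q$ of degree at most 2. We may therefore cancel the middle term of (\ref{lin}). So $\mathcal X$ contains elements $y_{i,0}+O(t^{-2})$.

Multiply these by the components of $G_R$, sum over $i$, pass to normally ordered fields and integrate over $x$. By (\ref{shift}), after adding a scalar the result is $W_F^*XW_F$ for an operator $X$ of the required form, and $W_F^*(J(G_R)-X)W_F$ is a finite sum of terms $t^{-j}v(g_R)$ with $j\geq2$. Here the vectors $v$ are fixed, and the test functions $g_R$ depend smoothly on $R$ and not on $t$ or $F$. Applying this operator and its adjoint to $\Omega$ proves the lemma. \qed

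\begin{lem}\label{stable}
There is a constant $C_1$ with the following property. Let $t\geq1$, and let $F,\tilde F$ be profiles which agree outside $I_0$ and equal $tf_1$ and $tf_4$ on $I_0$. Then
$$|\<\Psi_{\tilde F},T\Psi_{\tilde F}\>-\<\Psi_F,T\Psi_F\>|\leq C_1\|T\|/t\qquad (T\in\B(I_0)').$$
\end{lem}
\pf Let $\Psi_R$ belong to the profile which equals $tf_R$ on $I_0$ and $F$ elsewhere. Its derivative in $R$ is $\sqrt{-1}\,tJ(G_R)\Psi_R$ plus a purely imaginary multiple of $\Psi_R$. Hence
$$\Big|\frac{d}{dR}\<\Psi_R,T\Psi_R\>\Big|=t\,\big|\<J(G_R)\Psi_R,T\Psi_R\>-\<T^*\Psi_R,J(G_R)\Psi_R\>\big|.$$
Replace $J(G_R)$ by $X^\dagger$ in the first term and by $X$ in the second. The two terms then cancel by (\ref{aff}), and the error is at most $2C\|T\|/t$ by Lemma \ref{approx}. Now integrate over $R$. \qed

\vskip 0.3cm
Let $\mathfrak A$ and $\mathfrak B$ be the unions of the algebras $\A(I)$ and $\B(I)$ over bounded intervals $I\subset\R$. For $a\in\A(I)$ put $\al(a)=W_F^*aW_F$, where $F$ is any profile equal to $\la$ on $I$. This defines an automorphism $\al$ of $\mathfrak A$ which preserves each $\A(I)$ and commutes with translations. Let
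$$\varphi(a)=\<\Omega,\al(a)\Omega\>.$$
This state is translation invariant and normal on each $\A(I)$. The main result of this section compares it with $\varphi\circ E$.

\begin{prop}\label{dom}
There is $\varepsilon>0$ such that $\varphi(E(a))\geq\varepsilon\varphi(a)$ for all positive $a\in\mathfrak A$.
\end{prop}
\pf Fix $t\geq\max(1,8C_1)$ and a profile $F_0$ equal to $tf_1$ on $I_0$. Let $I_n=2^{-n}I_0$. We define profiles $F_n$ with $F_n(x)=4^ntf_1(2^nx)$ on $I_n$. Given $F_n$, let $F_{n+1}$ equal $4^ntf_4(2^nx)$ on $I_n$ and $F_n$ elsewhere. By Lemma \ref{family} this is a profile of the required form. Write $\Psi_n=\Psi_{F_n}$. After a dilation, the passage from $F_n$ to $F_{n+1}$ is that of Lemma \ref{stable} with $2^nt$ in place of $t$. Summing over $n$ gives
\begin{equation}\label{sum}
|\<\Psi_n,T\Psi_n\>-\<\Psi_0,T\Psi_0\>|\leq 2C_1\|T\|/t\leq\tfrac14\|T\|
\end{equation}
for all $n$ and all $T\in\B(I_0)'$.

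The span of $\A(I_0')\,e\,\A(I_0')$ is a $*$-subalgebra of $\B(I_0)'$. It acts nondegenerately, because $\A(I_0')\Omega$ is dense. By Kaplansky's density theorem it contains a contraction $T=\sum_jz_j^*ez_j'$ with $|\<\Psi_0,T\Psi_0\>|\geq\frac34$. By (\ref{sum}), $|\<\Psi_n,T\Psi_n\>|\geq\frac12$ for all $n$. The sum over $j$ is finite, so there are a contraction $z\in\A(I_0')$ and $\delta>0$ such that
$$\|e\xi_n\|\geq\delta,\qquad \xi_n=z\Psi_n,$$
for infinitely many $n$. From now on $n$ runs through these values.

The profile $F_n$ equals $4^nt\la$ on $(2^{-n},2^{1-n})$. An affine change of coordinate takes this interval to $(-L_n,L_n)$ with $L_n=2^{n-1}t$, and takes the profile there to $\la$. Let $a\in\mathfrak A$ be positive, and let $\bar a_n$ be the average of its translates by $s\in[-L_n/2,L_n/2]$. For large $n$ it lies in $\A((-L_n,L_n))$. Let $a_n\in\A(I_0)$ be its image under the inverse change of coordinate. Then
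$$\<\Psi_n,E(a_n)\Psi_n\>=\varphi(E(a)),\qquad \|(a_n-\varphi(a))\Psi_n\|=\|(\al(\bar a_n)-\varphi(a))\Omega\|.$$
The last norm tends to 0 by the mean ergodic theorem, since the multiples of $\Omega$ are the only translation invariant vectors. As $a_n$ commutes with $z$, we also have $\|(a_n-\varphi(a))\xi_n\|\to0$.

The positive operator $E(a_n)$ commutes with $z$ and $e$. Therefore
$$\varphi(E(a))\geq\<\xi_n,E(a_n)\xi_n\>\geq\<\xi_n,E(a_n)e\xi_n\>=\<e\xi_n,a_ne\xi_n\>.$$
The Cauchy--Schwarz inequality now gives
$$\varphi(E(a))\,\<\xi_n,a_n\xi_n\>\geq|\<e\xi_n,a_n\xi_n\>|^2 .$$
Letting $n\to\infty$ we obtain $\varphi(E(a))\varphi(a)\geq\delta^4\varphi(a)^2$. So $\varepsilon=\delta^4$ works. \qed

\section{Finiteness of the index}

Let $\K$ be the closure of $\al(\mathfrak B)\Omega$ and $q$ the projection onto it. Then $q$ commutes with translations. We will show that $\K=\H$, so that Proposition \ref{dom} becomes an operator inequality.

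For $v\in M(1)$ let $v^\la$ be obtained by the substitution $y_{i,0}\mapsto y_{i,0}+(h_i,\la)$. This is the vertex algebra automorphism which sends $h_i(-1)\1$ to $h_i(-1)\1+(h_i,\la)\1$. For $u\in U$, (\ref{shift}) and the remark after (\ref{aff}) show that
\begin{equation}\label{inK}
u^\la(g)\Omega\in\K .
\end{equation}

\begin{lem}\label{dense}
For $v\in M(1)$ and $k\geq0$ there is $u\in U$ such that $u^\la-v$ has only components of weight greater than $k$.
\end{lem}
\pf Let $N_n$ consist of the weight $n$ components of those $u^\la$, $u\in U$, which have no component of smaller weight. Then $N=\bigoplus_nN_n$ is a vertex subalgebra of $M(1)$. If the symbol $\sigma$ of $u$ involves only the $y_{i,0}$, then the components of $u^\la$ of weights 0 and 1 are $\sigma(\la)\1$ and $d\sigma_\la(y)$. Since $\la$ is a regular point, $N$ contains $M(1)_1$. Hence $N=M(1)$, and the lemma follows by induction on $k$. \qed

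\vskip 0.3cm
Let $H(I)$ be the closure of the real subspace $\{a\Omega\,|\,a=a^*\in\A(I)\}$. By locality, $\im\<\xi_1,\xi_2\>=0$ for $\xi_j\in H(I_j)$ when $I_1$ and $I_2$ are disjoint. The next lemma says that $q$ respects this.

\begin{lem}\label{local}
If $I_1$ and $I_2$ are disjoint bounded intervals and $\xi_j\in H(I_j)$, then $\im\<q\xi_1,q\xi_2\>=0$.
\end{lem}
\pf Let $(\pi,\mathcal L,\Xi)$ be the GNS representation of the translation invariant state $\psi=\varphi\circ E$ of $\mathfrak A$. By Proposition \ref{dom}, $|\varphi(a)|^2\leq\varepsilon^{-1}\psi(a^*a)$. So there is a unique $\eta\in\mathcal L$ with
$$\varphi(a)=\<\eta,\pi(a)\Xi\>\qquad(a\in\mathfrak A),$$
and $\eta$ is translation invariant.

We claim that $\eta$ is a limit of vectors $\pi(z)\Xi$ with $z=z^*$. Let $P_0$ be the projection onto the invariant vectors of $\mathcal L$, and let $\mathcal L_0$ be the closure of the real subspace $\{P_0\pi(z)\Xi\,|\,z=z^*\}$. By the mean ergodic theorem, the vectors of $\mathcal L_0$ are limits of the required kind. By the same theorem and locality, the scalar product is real on $\mathcal L_0$. Hence $P_0\mathcal L=\mathcal L_0\oplus\sqrt{-1}\mathcal L_0$. The scalar products of $\eta$ with $\mathcal L_0$ are real, because $\varphi$ is a state. So $\eta\in\mathcal L_0$, as claimed.

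Since $\eta$ is invariant, we can translate the approximating elements freely. Thus there are self-adjoint $z_n\in\mathfrak A$, localized in $(n,\infty)$, with $\pi(z_n)\Xi\to\eta$. Let $a=a^*\in\A((s,s'))$ and put $b_n=E(z_na)$. For large $n$ this is a self-adjoint element of $\mathfrak B$ localized in $(s,\infty)$, and
$$\|\al(b_n)\Omega\|^2=\varphi(b_n^2)\leq\psi(z_na^2z_n)\leq\|a\|^2\psi(z_n^2)$$
is bounded. For $b\in\mathfrak B$ and large $n$, $z_n$ commutes with $b^*$. So
$$\<\al(b)\Omega,\al(b_n)\Omega\>=\psi(z_nb^*a)\longrightarrow\<\eta,\pi(b^*a)\Xi\>=\<\al(b)\Omega,\al(a)\Omega\>.$$
That is, $\al(b_n)\Omega\to q\al(a)\Omega$ weakly. In the same way, $q\al(a)\Omega$ is a weak limit of vectors $\al(b_n')\Omega$ with $b_n'$ self-adjoint and localized in $(-\infty,s')$.

Suppose that $I_1$ lies to the left of $I_2$. It is enough to treat $\xi_j=\al(a_j)\Omega$ with $a_j=a_j^*\in\A(I_j)$. Approximate $q\xi_1$ from the left and $q\xi_2$ from the right. The approximating operators commute, so their vectors have real scalar products. Taking the two limits in turn proves the lemma. \qed

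\begin{lem}\label{cyclic}
$\K=\H$.
\end{lem}
\pf The space $M(1)$ is spanned by real polynomials $v$ in the $y_{i,n}$, and for these the field $v(x)$ is Hermitian. So it suffices to show that $\xi_g=(1-q)v(g)\Omega$ is zero when $v$ and $g$ are real and $\int g\neq0$.

Let ${\rm supp}\,g\subset I$. By (\ref{aff}) for the net $\A$, the scalar product of $v(g)\Omega$ with $T\Omega$ is real for all self-adjoint $T\in\A(I)'$. By Tomita--Takesaki theory, $v(g)\Omega\in H(I)$. Let $V(s)$ denote the translations. Lemma \ref{local} shows that $\im\<\xi_g,V(s)\xi_g\>$ vanishes for large $|s|$.

By the Bochner--Schwartz theorem and positivity of the energy, there is a positive tempered measure $\nu$ on $[0,\infty)$, independent of $g$, such that the spectral measure of $\xi_g$ is $\nu_g=|\hat g|^2\nu$. We have just seen that $\int\sin(sp)\,d\nu_g(p)$ has compact support. By the Paley--Wiener theorem, $\nu_g$ has on $(0,\infty)$ a density which extends to an entire function.

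Now put $g_\ell(x)=g(x/\ell)$ with $\ell\geq1$. If $w$ has weight $j$, then $\|w(g_\ell)\Omega\|=\ell^{1-j}\|w(g)\Omega\|$. By Lemma \ref{dense} and (\ref{inK}), it follows that $\|\xi_{g_\ell}\|=O(\ell^{-k})$ for every $k$. On the other hand,
$$\|\xi_{g_\ell}\|^2=\ell^2\int|\hat g(\ell p)|^2d\nu(p),\qquad \hat g(0)\neq0 .$$
Hence $\nu([0,r])=O(r^k)$ as $r\to0$, for every $k$. So $\nu_g$ has no atom at 0, and its entire density vanishes there to infinite order. Therefore $\nu_g=0$ and $\xi_g=0$. \qed

\begin{theorem}\label{finite}
If ($*$) holds, then $[\A(I):\B(I)]<\infty$.
\end{theorem}
\pf Let $a\in\A(I)$ be positive. For $b\in\mathfrak B$, Proposition \ref{dom} applied to $b^*ab$ gives
$$\<\al(b)\Omega,\al(E(a)-\varepsilon a)\al(b)\Omega\>\geq0 .$$
The vectors $\al(b)\Omega$ are dense by Lemma \ref{cyclic}. So $E(a)\geq\varepsilon a$, and Theorem \ref{nets}(1) applies. \qed

\section{Characterization of $M(1)^\Gamma$}

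Assume for now that $\B\subset\A$ has finite index, and let $\theta$ be the representation of $\B$ on $\H$. Choose intervals $I_1,I_2$ of the circle with disjoint closures. Let $K_+$ and $K_-$ be the two gaps between them, named so that $I_1,K_+,I_2,K_-$ occur in this order. Put $J_+=K_-'$ and $J_-=K_+'$.

Let $\rho_1$ and $\rho_2$ be copies of $\theta$ on the vacuum space $e\H$, localized in $I_1$ and $I_2$. Their product is a representation which agrees with $\rho_1$ on intervals disjoint from $I_2$, and with $\rho_2$ on intervals disjoint from $I_1$. As $\theta$ is self-conjugate, the conjugate equations provide an isometry $r$ on $e\H$ intertwining the vacuum representation with $\rho_1\rho_2$. It commutes with $\B(K_+)$ and $\B(K_-)$. By Haag duality for $\B$, it belongs to both $\B(J_+)$ and $\B(J_-)$. Following \cite{FRS}, for a locally normal representation $\pi$ of $\B$ we set
$$S(\pi)=\pi_{J_-}(r)^*\,\pi_{J_+}(r).$$

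\begin{lem}\label{central}
(1) $S(\pi)$ lies in the center of the von Neumann algebra generated by $\pi$.

(2) If $\theta_{J_+}(r)=\theta_{J_-}(r)$, then the monodromy of $\theta$ with itself is trivial.
\end{lem}
\pf (1) Enlarge $I_1,I_2$ slightly to $\tilde I_1,\tilde I_2$. Together with $K_\pm$ they cover the circle, so by additivity it suffices to show that $S(\pi)$ commutes with the four corresponding algebras. For $b\in\B(\tilde I_j)$ we have $rb=\rho_j(b)r$ with $\rho_j(b)\in\B(\tilde I_j)$. This relation holds in an interval containing $J_+$ and in one containing $J_-$. So both $\pi_{J_\pm}(r)$ intertwine $\pi(b)$ with $\pi(\rho_j(b))$, and $S(\pi)$ commutes with $\pi(b)$. For $b\in\B(K_+)$, the operator $\pi(b)$ commutes with $\pi_{J_+}(r)$ because $rb=br$ in $\B(J_+)$, and with $\pi_{J_-}(r)$ by locality. The case of $K_-$ is the same.

(2) Let $\tau$ be a copy of $\theta$ localized in $K_+$. Remove a point of $K_-$ and regard $\rho_1,\tau,\rho_2$ as endomorphisms on the line. The hypothesis says that $\tau(r)=r$. Choose the braiding $\epsilon$ for which $\epsilon(\rho,\rho')=1$ when $\rho$ is localized to the right of $\rho'$. Then $\epsilon(\rho_2,\tau)=\epsilon(\tau,\rho_1)=1$, and the monodromy of $\rho_1$ with $\tau$ is $m=\epsilon(\rho_1,\tau)$. By naturality,
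$$\tau(r)=\epsilon(\rho_1\rho_2,\tau)\,r=mr .$$
Thus $(m-1)\tau(r)=0$, where $m-1$ is a self-intertwiner of $\tau\rho_1=\rho_1\tau$. Let $\bar r$ be the partner of $r$ in the conjugate equations, so that $\rho_1(\bar r^*)r$ is a nonzero scalar. Multiplying on the left by $\tau\rho_1(\bar r^*)$ gives $m=1$. \qed

\begin{lem}\label{transp}
$\theta_{J_+}(r)=\theta_{J_-}(r)$.
\end{lem}
\pf Write $r_\pm=\theta_{J_\pm}(r)$. These are isometries in $\A(J_\pm)$, and both restrict to $r$ on $e\H$. For $\mu\in\h$ let $S_\mu=S(\pi_\mu|_\B)$. By Theorem \ref{fock},
$$S_\mu=\Ad W(g_{J_-}\mu)(r_-^*)\cdot\Ad W(g_{J_+}\mu)(r_+),$$
which is strongly continuous in $\mu$. In the representation $\pi_\mu$, the M\"obius group normalizes the algebra generated by $\B$. It is generated by conjugates of the rotation group, which have positive generators. By Theorem \ref{nets}(3) and Lemma \ref{central}(1), it commutes with $S_\mu$.

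In particular $S_\mu$ commutes with $L(0)$, so $S_\mu\Omega=c_\mu\Omega$ for a scalar $c_\mu$. Applying $L(-1)+\mu(-1)$ gives
$$S_\mu\,\mu(-1)\Omega=c_\mu\,\mu(-1)\Omega .$$
Put $\mu=sh$ with $h\in\h$, divide by $s$, and let $s\to0$. Since $c_0=1$, we find that $S_0=r_-^*r_+$ fixes $h(-1)\Omega$. It commutes with the M\"obius group, so it fixes the whole one-particle space. As $r_\pm$ are isometries, they agree on this space.

Let $G$ be supported in $K_+$ and $G_1$ in $K_-$. Then $r_+$ commutes with $W(G_1)$, and $r_-$ commutes with $J(G)$. Using $r_+\Omega=r_-\Omega$ we get
$$r_+J(G)W(G_1)\Omega=W(G_1)\,r_-J(G)\Omega=W(G_1)J(G)\,r_+\Omega=J(G)\,r_+W(G_1)\Omega .$$
The vector $W(G_1)\Omega$ is a multiple of the exponential vector $\exp\zeta$ of the Fock space, with $\zeta=\sqrt{-1}J(G_1)\Omega$. These $\zeta$ form a real subspace whose complex span is dense in the one-particle space. For $\xi$ in the domain of $J(G)$, the entire function
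$$\zeta\mapsto\<J(G)\xi,r_+\exp\zeta\>-\<\xi,r_+J(G)\exp\zeta\>$$
vanishes on that subspace, hence everywhere. The exponential vectors span a core for $J(G)$, so $r_+$ commutes with $W(G)$. Thus $r_+\in\A(K_+)'=\A(J_-)$. Since $\Omega$ is separating for $\A(J_-)$, we conclude that $r_+=r_-$. \qed

\begin{prop}\label{galois}
If $[\A(I):\B(I)]<\infty$, then $U=M(1)^\Gamma$ for a finite subgroup $\Gamma$ of $O(\h)$.
\end{prop}
\pf Let $\mathcal C$ be the category of finite sums of subobjects of powers of $\theta$. It is symmetric by Lemmas \ref{central} and \ref{transp}. The spectrum of $L(0)$ on $\H$ is integral, so the summands of $\theta$ have statistics phase 1 by the spin and statistics theorem \cite{GL}. The same then holds for all objects of $\mathcal C$. Let $\F$ and $G$ be as in Theorem \ref{nets}(2).

The Q-system of $\B\subset\A$ corresponds to a finite dimensional commutative $C^*$-algebra on which $G$ acts with only the scalars fixed. This algebra is $C(G/K)$ for a subgroup $K$ of finite index (compare \cite{KO}). By Theorem \ref{nets} we may identify $\A$ with $\F^K$. Since $\theta$ generates $\mathcal C$, the group $G$ acts faithfully on $G/K$ and is finite.

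By Theorem \ref{fock}, the irreducible representations of $\A$ on the vacuum space of $\F$ are certain $\pi_\mu$. They are finite in number and closed under fusion, so only $\mu=0$ occurs. Hence $K$ is trivial, $\A=\F$ and $\B=\A^G$. The automorphisms of $\A$ are the unitary automorphisms of $M(1)$ \cite{CKLW}, so $G$ is a subgroup $\Gamma$ of $O(\h)$. Taking the vectors of finite energy in $e\H=\H^\Gamma$ gives $U=M(1)^\Gamma$. \qed

\vskip 0.3cm
We can now state our main result.

\begin{theorem}\label{main}
Let $U$ be a unitary subalgebra of the Heisenberg vertex operator algebra $M(1)$ of any rank. The following are equivalent.

(1) $U=M(1)^\Gamma$ for a finite subgroup $\Gamma$ of $O(\h)$.

(2) For some $\la\in\h$, the jets $(\la,0,0,\ldots)$ and $(0,\la,0,\ldots)$ are regular for $U$.

(3) For some $\la\in\h$, there is a regular curve which equals $\la$ near $-\infty$ and $-\la$ near $+\infty$.

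(4) The subnet of $U$ has finite index in the net of $M(1)$.
\end{theorem}
\pf Assume (1), and choose $\la$ with trivial stabilizer in $\Gamma$. An invariant polynomial which is homogeneous in degree and weight lies in $U$ and is its own symbol. The invariants of a finite group give local coordinates at any point with trivial stabilizer. Applying this to $\la\in\h$ and to $(0,\la)\in\h\oplus\h$ gives (2), with $N=0$ and $N=1$ respectively.

Assume (2). Choose a smooth real function $\rho$ which equals 1 near $-\infty$ and $-1$ near $+\infty$, vanishes only at 0, and equals $-x$ near 0. By Lemma \ref{reg} the curve $\rho(x)\la$ is regular. This gives (3).

Finally, (3) implies (4) by Theorem \ref{finite}, and (4) implies (1) by Proposition \ref{galois}. \qed

\vskip 0.3cm
Let $\Sigma(U)$ be the set of points of $\h$ which are not regular for $U$. It is a real algebraic set, and it depends only on the symbols without derivatives.

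\begin{coro}\label{purity}
If $\Sigma(U)$ has codimension at least two in $\h$, then $U=M(1)^\Gamma$ for a finite group $\Gamma$ containing no reflection.
\end{coro}
\pf The complement of $\Sigma(U)$ is open, connected and stable under $-1$. So it contains a smooth path from some $\la$ to $-\la$ which is constant near both ends, and Theorem \ref{main} applies. The mirror of a reflection in $\Gamma$ would be contained in $\Sigma(U)$. \qed

\begin{coro}\label{lifts}
Let $\Gamma\subset O(\h)$ be a finite group containing no reflection. Let $u^1,\ldots,u^k\in M(1)$ be homogeneous vectors whose symbols generate the algebra $\C[y_{1,0},\ldots,y_{d,0}]^\Gamma$. Then the smallest unitary subalgebra $U$ containing them contains $M(1)^\Gamma$. If the $u^j$ are $\Gamma$-invariant, then $U=M(1)^\Gamma$.
\end{coro}
\pf Every point with trivial stabilizer is regular for $U$, and the other points lie in finitely many subspaces of codimension at least two. By Corollary \ref{purity}, $U=M(1)^{\Gamma'}$ for a finite group $\Gamma'$. This group fixes the $u^j$, hence their symbols, hence all $\Gamma$-invariant polynomials on $\h$. So $\Gamma'\subset\Gamma$, which proves the first assertion. The second holds because $M(1)^\Gamma$ is a unitary subalgebra. \qed

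\begin{remark}
The hypotheses of the two corollaries cannot be dropped. For $d=1$ and $U=L(1,0)$, the set $\Sigma(U)$ is the origin and the symbol of the conformal vector generates the invariants of $\{\pm1\}$, but $U\neq M(1)^+$. In higher rank, the $\mathcal W$-algebras of \cite{BBSS} play the same role for the simply laced Weyl groups.
\end{remark}

\end{document}
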